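# The complex Stone–Weierstrass property is not productive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC a compact space that carries no proper uniform algebra, although its square carries one. We also construct in ZFC a continuum that carries a proper uniform algebra and has no perfect totally disconnected subset. In the other direction, we extend Rudin's Cantor set criterion to all compact spaces with scattered-to-one maps to metric spaces and, under the Proper Forcing Axiom, to all compact spaces of countable tightness.

## 1. Introduction

All spaces are Hausdorff. A *uniform algebra* on a compact space $X$ is a closed subalgebra of $C(X)=C(X,\mathbb C)$ that contains the constants and separates points. The space has the *complex Stone–Weierstrass property* (CSWP) if $C(X)$ is its only uniform algebra. This property passes to closed subspaces. The following is known.

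* Rudin [R1, R2] proved that the Cantor set fails the CSWP and that scattered compacta have it. So metrizable compacta satisfy *Rudin's criterion*: the CSWP holds exactly when there is no Cantor subset. The criterion fails for $\beta\mathbb N$, by Hoffman and Singer [HS].
* Kunen proved the criterion for compact linearly ordered spaces [K1], for compact subspaces of products of three ordered spaces, and for finite powers of the double arrow space [K2]. See also [HK1].
* A compact space is *weird* if it is not scattered and has no perfect totally disconnected subset. Assuming $\diamondsuit$, Hart and Kunen [HK2] constructed a hereditarily Lindelöf weird space failing the CSWP. Weird spaces also exist under CH [FIM, HK3]. To my knowledge, no weird space was known in ZFC, and every known ZFC failure of the CSWP contained a Cantor set or $\beta\mathbb N$ (see [K2, §4]).
* Under the Proper Forcing Axiom (PFA), every hereditarily Lindelöf compactum without Cantor subsets is totally disconnected [HK2].

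Kunen [K2, §1] records as open whether the product of two spaces with the CSWP has the CSWP. Our main result answers this.

**Theorem A (ZFC).** *There is a compact space $K$ of weight at most $\mathfrak c$ that has the CSWP while $K\times K$ does not.*

A simpler use of the same method removes the extra axioms from the existence results above.

**Theorem B (ZFC).** *There is a separable connected weird space that fails the CSWP. In particular, it contains neither a Cantor set nor $\beta\mathbb N$.*

We also prove two positive results.

**Theorem C (ZFC).** *Suppose a compact space $X$ has a continuous map to a metric space whose fibres are totally disconnected and have the CSWP. Then $X$ satisfies Rudin's criterion. In particular, the criterion holds when the fibres are scattered. It also holds for every compact subspace of a countable product of linearly ordered spaces.*

**Theorem D (PFA).** *Every compact space of countable tightness without Cantor subsets is totally disconnected and has the CSWP.*

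Theorem D and [HK2] show that Rudin's criterion for first countable compacta, or for perfectly normal compacta, is independent of ZFC, provided PFA is consistent. By Theorem B, the tightness hypothesis cannot be omitted.

Sections 3 and 4 prove Theorems C and D. Sections 5–8 are independent of them and prove Theorems B and A.

## 2. Standard facts

Let $A$ be a uniform algebra on $X$. We also regard it as a uniform algebra on its maximal ideal space $M_A\supseteq X$. Write $A^\perp$ for the Radon measures on $X$ that annihilate $A$. A *peak set* is a set $\{f=1\}$, where $f\in A$ and $|f|<1$ elsewhere.

For closed $E\subseteq M_A$, let $A_E$ be the uniform closure of $A|E$, let $\partial E$ be the Shilov boundary of $A_E$, and put
$$\widehat E=\{x\in M_A:|f(x)|\le\|f\|_E\text{ for all }f\in A\},\qquad \widehat\emptyset=\emptyset.$$
Call $E$ *convex* if $E=\widehat E$. By compactness, taking hulls commutes with downward directed intersections. The following facts are in [G, Chapters I–III].

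* **(F1)** $\widehat E$ is the maximal ideal space of $A_E$. Its points are those with a representing probability measure on $E$, or equivalently on $\partial E$.
* **(F2)** If an open set $U\subseteq X$ meets the Shilov boundary and $\varepsilon>0$, some $f\in A$ of norm $1$ takes the value $1$ in $U$ and satisfies $|f|<\varepsilon$ off $U$.
* **(F3)** (Shilov.) Characteristic functions of clopen subsets of $M_A$ belong to $A$.
* **(F4)** (Rossi.) For closed $D\subseteq M_A$, every point of $\partial D$ lies in $D\cap\partial M_A$ or in the topological boundary of $D$ in $M_A$.
* **(F5)** (Glicksberg.) If $E\subseteq X$ is closed and $\nu|E\in A^\perp$ for all $\nu\in A^\perp$, then $E$ is an intersection of peak sets.

## 3. Continua in the maximal ideal space

Let $D=\widehat E$. By (F3), each relatively clopen $H\subseteq D$ equals $\widehat{H\cap E}$. Taking intersections shows that every component $C$ of $D$ satisfies
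$$C=\widehat{C\cap E},\qquad \partial C\subseteq\partial D.\tag{1}$$
The second assertion follows from the first with $E=\partial D$.

If $C$ is a convex nondegenerate continuum, then $\partial C$ has no isolated point. Indeed, if $x$ were isolated, the powers of a function from (F2) would converge to an idempotent of $A_C$ equal to $\chi_{\{x\}}$ on $\partial C$. By connectedness this idempotent is $1$. Then $\partial C=\{x\}$ and $C$ is a point.

A *Cantor scheme* is a family $(C_s)_{s\in2^{<\omega}}$ of nonempty compact sets in which $C_{s0},C_{s1}$ are disjoint subsets of $C_s$. For $\xi\in2^\omega$ put $C_\xi=\bigcap_nC_{\xi|n}$. If all the $C_\xi$ are singletons, their union is a Cantor set.

Let $\mathcal K$ be the family of nondegenerate continua $C\subseteq M_A$ with $C=\widehat{C\cap X}$.

**Proposition 1.** *Suppose $X$ has no Cantor subset and $M_A$ is not totally disconnected.*

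(a) *$\mathcal K\neq\emptyset$.*

(b) *Let $\pi$ be a continuous map from $X$ to a metric space. Every $C\in\mathcal K$ contains two disjoint members of $\mathcal K$, each of which meets $X$ within a single fibre of $\pi$.*

(c) *For every Cantor scheme in $\mathcal K$, some $C_\xi$ belongs to $\mathcal K$.*

*Proof.* Part (a) follows from (1). In (c), each $C_\xi$ is a continuum equal to $\widehat{C_\xi\cap X}$. So it is a member of $\mathcal K$ or a singleton in $X$, and the latter cannot hold for all $\xi$.

For (b), embed $\pi(X)$ in the Hilbert cube and extend $\pi$ continuously to $M_A$. We construct a Cantor scheme of convex nondegenerate continua $C_s$, with relatively open sets $U_s\subseteq C_s$ such that
$$\emptyset\ne U_s\cap\partial C_s\subseteq X.$$
Start with $C_\emptyset=U_\emptyset=C$.

Given $s$, choose disjoint relatively open $O_0,O_1\subseteq U_s$ that meet $\partial C_s$ and satisfy $\operatorname{diam}\pi(O_j)\le2^{-|s|}$. By (F2), take $f_j\in A_{C_s}$ of norm $1$, with $f_j(x_j)=1$ for some $x_j$ and $|f_j|<1/2$ off $O_j$. The set
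$$D_j=\{x\in C_s:\operatorname{Re}f_j(x)\ge1/2\}\subseteq O_j$$
is convex, as one sees by using $e^{-f_j}$. Let $C_{sj}$ be the component of $x_j$ in $D_j$. It is nondegenerate, because $D_j$ is a closed neighbourhood of $x_j$ in a nondegenerate continuum. By (1) and (F4), applied to $A_{C_s}$,
$$\partial C_{sj}\subseteq X\cup\{\operatorname{Re}f_j=1/2\}.\tag{2}$$
Put $U_{sj}=\{x\in C_{sj}:\operatorname{Re}f_j(x)>1-2^{-|s|-1}\}$. This set meets $\partial C_{sj}$, where $\operatorname{Re}f_j$ attains its maximum $1$. By (2), the recursion continues.

If $\mu$ is a representing measure on $\partial C_{sj}$ for a point of $U_{sj}$, then integrating $\operatorname{Re}f_j$ and using (2) gives $\mu(X)>1-2^{-|s|}$.

Now let $x\in C_\xi$. Then $x\in U_{\xi|n}$ for all $n$, so $x$ has representing measures $\mu_n$ on $C_{\xi|n}$ with $\mu_n(X)\to1$. A weak\* cluster point represents $x$ on $C_\xi\cap X$. Hence $C_\xi=\widehat{C_\xi\cap X}$. Also, $\pi$ is constant on $C_\xi$. As in (c), each of the two halves of the scheme has a branch with $C_\xi\in\mathcal K$. ∎

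**Proof of Theorem C.** Suppose $X$ has no Cantor subset and $A\neq C(X)$. By (F3) and the Stone–Weierstrass theorem, $M_A$ is not totally disconnected. Proposition 1 gives a fibre $E$ such that $\widehat E$ contains a nondegenerate continuum. But $A_E=C(E)$, so $\widehat E=E$ is totally disconnected. This contradiction proves the first assertion. Scattered fibres are covered by [R2].

Now let $X\subseteq\prod_{n<\omega}L_n$ be compact without Cantor subsets, with each $L_n$ linearly ordered. We may assume the $L_n$ are compact. The support of a Radon measure on a compact ordered space is separable, and a separable compact ordered space has an at most two-to-one continuous map into $[0,1]$; see [HK1, §§2–3].

Let $\mu\in A^\perp$, and apply these facts to the marginals of $|\mu|$. We obtain a map from $\operatorname{supp}\mu$ to $[0,1]^\omega$ whose fibres lie in countable products of finite sets. The fibres are metrizable and have no Cantor subsets, so they are scattered. Thus $\operatorname{supp}\mu$ has the CSWP, which forces $\mu=0$. ∎

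## 4. Proof of Theorem D

Suppose $X$ is a counterexample. Then it has a uniform algebra $A$ with $M_A$ not totally disconnected. (If $X$ is not totally disconnected, take $A=C(X)$.) We use two proper forcings. The first follows [HK3]. The second is a side-condition forcing of the kind developed by Balogh [B], Todorcevic [T] and Dow.

Let $\mathbb P$ be $\mathcal K$ ordered by inclusion. Fix a countable elementary submodel and a condition in it. By Proposition 1(b), there is a Cantor scheme below that condition, consisting of members of the model, whose $n$th level lies in the model's $n$th dense open set. By (c), some branch has a lower bound. So $\mathbb P$ is proper and adds no countable sequences of ground-model elements.

Work in an extension by a generic $G\subseteq\mathbb P$. Give the ground-model set $X$ the topology generated by its old open sets. It is countably compact, since it has no new sequences. By Proposition 1(b) and genericity, $\{C\cap X:C\in G\}$ is a filter base with empty intersection.

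Call a set *$\omega$-closed* if it contains the closure of each of its countable subsets. Extend our filter base to a maximal filter $\mathcal G$ of $\omega$-closed sets. Let $\mathcal V$ consist of the old open sets $O$ whose closure misses some member $E(O)$ of the filter base. Every finite subset of $X$ lies in a member of $\mathcal V$.

Fix a large regular $\theta$. Consider triples $(N,x,O)$ in which $N\prec H(\theta)$ is countable and contains the space $X$, the filter $\mathcal G$ and the function $E(\cdot)$, and
$$x\in O\in\mathcal V,\qquad x\in\bigcap_{H\in\mathcal G\cap N}\overline{H\cap N}.$$
For every such $N$ the intersection is nonempty, by countable compactness. Note that $x\in H$ for all $H\in\mathcal G\cap N$.

Call $S\subseteq X$ *large* if it meets every member of $\mathcal G$. For a triple $(N,x,O)$ and $S\in N$, we have:

(i) If $x\in S$, then $S$ is large.

(ii) If $S$ is large, then $x\in\overline{S\cap N}$.

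Assertion (i) follows from elementarity. For (ii), let $S'$ be the union of the closures of the countable subsets of $S$. It is $\omega$-closed and large, so $S'\in\mathcal G\cap N$. By elementarity, $S'\cap N\subseteq\overline{S\cap N}$, and (ii) follows.

Let $\mathbb Q$ consist of the finite sets of triples that can be listed so that, whenever $(N,x,O)$ precedes $(N',x',O')$,
$$(N,x,O)\in N'\quad\text{and}\quad x\in O'.$$
Order $\mathbb Q$ by reverse inclusion.

*$\mathbb Q$ is proper.* Let $M$ be a countable elementary submodel of a much larger structure, containing all these objects, and let $p\in\mathbb Q\cap M$. Extend $p$ by a last triple whose model is $M\cap H(\theta)$. Let $r$ be any further extension, belonging to a dense open set $D\in M$. We find a member of $D\cap M$ compatible with $r$.

List $r\setminus M$ in order as $(N_j,x_j,O_j)$, $j<k$, so that $N_0=M\cap H(\theta)$. Let $T_k\subseteq X^k$ consist of the tuples of new points of those conditions in $D$ that end-extend $r\cap M$ by $k$ triples. Define downwards
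$$T_j=\{\bar y\in X^j:\{y:\bar y^\frown y\in T_{j+1}\}\text{ is large}\}.$$
All these sets belong to $N_0$. Downward induction, using (i) in $N_j$, gives $(x_0,\dots,x_{j-1})\in T_j$. In particular, the empty tuple is in $T_0$.

The set $O=\bigcap_jO_j$ is a neighbourhood of $x_0$. By (ii), we can successively choose $y_0,\dots,y_{k-1}\in O\cap N_0$ to obtain a tuple in $T_k$. Let $q\in D\cap M$ witness this. Then $q\cup r$ is a condition, proving properness.

Any condition can be extended by a model containing a prescribed countable ordinal. So $\mathbb Q$ adds a chain of triples of order type $\omega_1$. Writing $E_\alpha=E(O_\alpha)$, we get
$$\overline{O_\alpha}\cap E_\alpha=\emptyset,\qquad x_\beta\in O_\alpha\ \ (\beta\le\alpha),\qquad x_\beta\in E_\alpha\ \ (\beta>\alpha).$$
Each $(x_\alpha,O_\alpha,E_\alpha)$ is a ground-model object. Apply PFA to $\mathbb P*\dot{\mathbb Q}$ and the dense sets deciding these objects. This gives such a sequence in the ground model.

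A point of $\bigcap_\alpha\overline{\{x_\beta:\beta>\alpha\}}$ lies in every $E_\alpha$. It is therefore in the closure of no countable subset of $\{x_\beta:\beta<\omega_1\}$. This contradicts countable tightness. ∎

## 5. Towers of resolutions

We use Fedorchuk's method of resolutions [F], keeping functions in $H^\infty$ as in [HK2]. In place of $\diamondsuit$, we assign $\mathfrak c$ requirements to distinct points at each stage and resolve all these points at once. Koszmider [Ko] uses such an assignment in a one-step construction.

Fix a set $\Omega$. A unital C\*-subalgebra of $\ell^\infty(\Omega)$ has the form $C(X)$, and $\Omega$ maps onto a dense subset of $X$. We identify maps $\Omega\to\mathbb C^d$ whose coordinates lie in $C(X)$ with continuous maps on $X$. Supports are closed.

A *null sequence* at a finite set $N\subseteq X$ is a uniformly bounded sequence of continuous maps $u_k:X\to\mathbb C^d$ whose supports are pairwise disjoint, miss $N$, and eventually lie in each neighbourhood of $N$. Its *sum* $h=\sum_ku_k$ and its *tails* $h^{(l)}=\sum_{k\ge l}u_k$ are defined pointwise on $\Omega$.

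Given null sequences at pairwise disjoint finite sets, adjoin the coordinates of their sums to $C(X)$. The spectrum $X'$ of the resulting C\*-algebra is a *resolution* of $X$. Points of the given finite sets are called *resolved*.

If $v\in C(X)$ vanishes near $N$, then $vh$ is a finite sum. So the formula $h=\sum u_k$ holds on $X'$ away from the preimage of $N$. It follows that:

* the fibre over an unresolved point is a singleton;
* the fibre over $t\in N$ is embedded in $\mathbb C^d$ by $h$, and all tails equal $h$ on it.

In the second case we write $h_t=h$. If $x$ lies over $t$, then intersections of the preimages of neighbourhoods of $t$ and of $h_t(x)$ form a neighbourhood base at $x$.

A *tower* is an increasing chain $C(X_\alpha)$, $1\le\alpha\le\omega_1$, where $X_1$ is metrizable, $X_{\alpha+1}$ is a resolution of $X_\alpha$, and we take closures of unions at limits. Let $X_0$ be a point and $X=X_{\omega_1}$. Write $\pi_\alpha$ for the projection to $X_\alpha$ from any later space. For $t\in X_\alpha$, the set $[t]=\pi_\alpha^{-1}(t)\subseteq X$ is a *fibre of level $\alpha$*.

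**Lemma 2.** *For $\alpha<\omega_1$, the space $X_\alpha$ is first countable and $|X_\alpha|,|C(X_\alpha)|\le\mathfrak c$. Also $C(X)=\bigcup_{\alpha<\omega_1}C(X_\alpha)$. For each $\alpha\le\omega_1$, every $f\in C(X)$ is constant on all but countably many fibres of level $\alpha$.*

*Proof.* The first assertion follows by induction, since fibres of resolutions are metrizable and first countability of a compact space means that its points are $G_\delta$. The second holds because $\omega_1$ has uncountable cofinality.

The functions with the last property form a C\*-algebra containing $C(X_\alpha)$. Consider a later sum $\sum u_k$ at a finite set $N$. It is constant on $[t]$ whenever all the $u_k$ are and $t\notin\pi_\alpha(N)$. Induction finishes the proof. ∎

Assume now that $\Omega$ contains a distinguished copy of the unit circle $\mathbb T$. Let $\mathcal H$ be the algebra of bounded functions on $\Omega$ whose restriction to $\mathbb T$ represents an element of $H^\infty(\mathbb T)$. It is closed under bounded pointwise limits of sequences.

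Call a unital C\*-algebra $\mathcal Z\subseteq\ell^\infty(\Omega)$ *good* if $\mathcal Z\cap\mathcal H$ generates it as a C\*-algebra. In that case $\mathcal Z\cap\mathcal H$ is a uniform algebra on the spectrum of $\mathcal Z$. Hence:
$$\text{if $\mathcal Z$ is good and $\mathcal Z\not\subseteq\mathcal H$, its spectrum fails the CSWP.}\tag{3}$$

Put $\delta_{\mathcal Z}(f)=\operatorname{dist}(f,\mathcal Z\cap\mathcal H)$. Like the distance to any subalgebra, it satisfies
$$\delta(fg)\le\|f\|\delta(g)+\|g\|\delta(f)+\delta(f)\delta(g).\tag{4}$$
The next lemma is modelled on the algebra $H^\infty+C$; compare [S].

**Lemma 3.** (a) *Let $f_k\in\mathcal Z$ be uniformly bounded, with at most one nonzero at each point of $\Omega$, and with $\sum\delta_{\mathcal Z}(f_k)<\infty$. If a C\*-algebra $\mathcal Z'\supseteq\mathcal Z$ contains $f=\sum f_k$, then*
$$f\in\mathcal Z+(\mathcal Z'\cap\mathcal H),\qquad \delta_{\mathcal Z'}\Big(\sum_{k\ge l}f_k\Big)\to0.$$

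(b) *Let $E\subseteq\mathbb C^d$ be compact, and let $\Phi$ generate the closed unital algebra $B\subseteq C(E)$. Suppose $g_l:\Omega\to E$ have coordinates in $\mathcal Z$ and $\delta_{\mathcal Z}(\varphi\circ g_l)\to0$ for $\varphi\in\Phi$. Then for all $f\in C(E)$,*
$$\limsup_l\delta_{\mathcal Z}(f\circ g_l)\le\operatorname{dist}(f,B).$$

*Proof.* For (a), choose $a_k\in\mathcal Z\cap\mathcal H$ with $\sum\|f_k-a_k\|<\infty$. The series $\sum_{k\ge l}a_k$ converges boundedly and pointwise, so its sum is in $\mathcal H$. It differs from $\sum_{k\ge l}f_k$ by an element of $\mathcal Z$ whose norm tends to zero. Part (b) follows from (4) and polynomial approximation. ∎

Our towers will come with increasing C\*-algebras $\mathcal Z_\alpha\supseteq C(X_\alpha)$. Write $\delta_\alpha=\delta_{\mathcal Z_\alpha}$.

A *bump* at $t$ is a continuous function into $[0,1]$ that equals $1$ near $t$. Say that $X_\alpha$ *has slow bumps* if, for every point $t$, neighbourhood $U$ of $t$ and $\varepsilon>0$, there is a bump $v$ at $t$ supported in $U$ with $\delta_\alpha(v)<\varepsilon$. This property passes to limit stages, since neighbourhoods there have a base pulled back from earlier stages.

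**Lemma 4.** (a) *Let $q:E\to E'$ be a continuous surjection of compact metric spaces, and let $q^{-1}(t)$ be a peak set for a uniform algebra $B$ on $E$. Every neighbourhood of $t$ supports bumps $\rho$ at $t$ with $\operatorname{dist}(\rho\circ q,B)$ arbitrarily small.*

(b) *Suppose $X_\alpha$ has slow bumps. Suppose each sum $h$ used to form $X_{\alpha+1}$ takes values in a compact set in which every neighbourhood of every point supports bumps $\rho$ at that point with $\limsup_l\delta_{\alpha+1}(\rho\circ h^{(l)})$ arbitrarily small. Then $X_{\alpha+1}$ has slow bumps.*

*Proof.* For (a), let $f$ peak on $q^{-1}(t)$, and take bumps $\rho_n$ whose supports shrink to $t$. By bounded convergence, $\rho_n\circ q-f^n\to0$ weakly. By Mazur's theorem, suitable convex combinations of the $\rho_n$ work.

For (b), over an unresolved point we pull back bumps. If $x$ lies over a resolved point $t$, put $h=h_t$. Choose a bump $\rho$ at $h(x)$ with small support, and $l$, so that $\delta_{\alpha+1}(\rho\circ h^{(l)})$ is small. Choose a bump $v$ at $t$ with $\delta_\alpha(v)$ small and with small support missing the first $l$ terms of $h$. Then $v\cdot(\rho\circ h)=v\cdot(\rho\circ h^{(l)})$ works, by (4). ∎

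Call a resolution *slow* if each of its null sequences is at a single point, takes values in $[0,1]$, and satisfies $\sum\delta_\alpha(u_k)<\infty$. By Lemma 3(a), adjoining these sums to $\mathcal Z_\alpha$ preserves goodness. By Lemma 3(b), $\delta_{\alpha+1}(\varphi\circ h^{(l)})\to0$ for all $\varphi\in C[0,1]$. So slow resolutions preserve slow bumps. When $X_\alpha$ has slow bumps, the proof of Lemma 4(b) also gives:

**(∗)** If $t$ is resolved in a slow resolution and $\varphi\in C[0,1]$, every neighbourhood of $t$ supports bumps $v$ at $t$ with $\delta_{\alpha+1}(v\cdot(\varphi\circ h_t))$ arbitrarily small.

## 6. Proof of Theorem B

Take $\Omega=X_1=\mathbb T$ and $\mathcal Z_\alpha=C(X_\alpha)$. Then $\mathcal Z_1$ is good and contains $\bar z\notin\mathcal H$. By Lemma 4(a), $X_1$ has slow bumps. Enumerate the rationals in $(0,1]$ as $(r_k)$.

At stage $\alpha$ there are at most $\mathfrak c$ separable perfect sets $E\subseteq X_\alpha$, each of cardinality $\mathfrak c$. Choose distinct points $t_E\in E$.

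For every $t\in X_\alpha$, choose bumps $v_k$ at $t$ whose supports shrink to $t$, with $v_k=1$ near $\operatorname{supp}v_{k+1}$. Put
$$u_k=4v_k(1-v_k).$$
This is a null sequence at $t$. By (4), we can arrange that $\delta_\alpha(u_k)<2^{-k}$.

If $t=t_E$, we also arrange that $u_k(x_k)=r_k$ for some $x_k\in E$. To do so, choose $x_k\in E\setminus\{t\}$ close enough to $t$, and let $v_k=v'+cv''$. Here $v',v''$ are sufficiently slow bumps at $t,x_k$ with small disjoint supports, and $4c(1-c)=r_k$.

These sequences define a slow resolution $X_{\alpha+1}$. By (3), the final space $X$ fails the CSWP.

*Claim.* If $C\subseteq X_\alpha$ is a nondegenerate continuum and $\alpha\le\beta\le\omega_1$, then its preimage $C_\beta\subseteq X_\beta$ is connected, and no proper closed subset of $C_\beta$ maps onto $C$.

Both assertions pass to inverse limits. For the successor step, let a closed set $E\subseteq C_{\beta+1}$ map onto $C$, and hence onto $C_\beta$. Fix $t\in C_\beta$. For large $k$, the bump $v_k$ at $t$ takes both values $0$ and $1$ on the continuum $C_\beta$. So $u_k$ takes every value in $[0,1]$ there.

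Lifting to $E$ and taking cluster points, we see that $h_t$ maps the part of $E$ over $t$ onto $[0,1]$. Thus $E$ contains the whole fibre over $t$, and this fibre is an arc. So $E=C_{\beta+1}$. This set is connected, since it maps onto a continuum with connected fibres. The claim follows.

Taking $C=\mathbb T$ shows that $X$ is connected and separable.

Now let $E\subseteq X$ be perfect. Some $f\in C(X)$ maps $E$ onto $[0,1]$, and $f\in C(X_\alpha)$ for some $\alpha<\omega_1$. A minimal closed set $E'\subseteq\pi_\alpha(E)$ mapped onto $[0,1]$ is separable and perfect. By the choice of the $x_k$, the set $\pi_{\alpha+1}(E)$ contains the whole fibre over $t_{E'}$, which is an arc. By the claim, $E$ contains the preimage of this arc, a nondegenerate continuum. So $X$ is weird. ∎

## 7. The construction for Theorem A

We build two towers, $X$ and $Y$. Together they determine an orientation on each disc that we insert, but neither does so alone. An algebra on just one factor will be forced to be both analytic and antianalytic on some circle.

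### The building block

Let $\Delta$ be the closed unit disc and $\Delta^*=\Delta\setminus\{0\}$. Let $A_0$ consist of the $f\in C(\Delta)$ such that, for each $r\in[0,1]$, the function $w\mapsto f(rw)$ on $\mathbb T$ is in the disc algebra.

Let $\mathcal I$ consist of the continuous $W:\Delta^*\to\mathbb T$ with the same property for $0<r\le1$, and let $\overline{\mathcal I}$ consist of their conjugates. Let $\mathfrak M$ be the group of maps of $\mathbb T$ generated by the Möbius automorphisms of the disc and by conjugation. Composition on the left with elements of $\mathfrak M$ preserves $\mathcal I\cup\overline{\mathcal I}$.

**Lemma 5.** (a) *$A_0$ is generated by $z$ and $|z|$, and every point of $\Delta$ is a peak point.*

(b) *If $\rho\in C(\Delta)$, $\rho(0)=0$, $\operatorname{dist}(\rho,A_0)<\varepsilon$ and $W\in\mathcal I$, then $\rho W$ is within $2\varepsilon$ of an element of $A_0$ vanishing at $0$.*

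(c) *For real $u\in C(\Delta)$, the function $e^{iu}$ is a uniform limit on $\Delta^*$ of functions $W_1\overline{W_2}$ with $W_1,W_2\in\mathcal I$.*

*Proof.* (a) Fejér means approximate $f\in A_0$ uniformly by finite sums $\sum_{n\ge0}c_n(r)w^n$, where the $c_n$ are continuous and $c_n(0)=0$ for $n>0$. Each $c_n$ is a uniform limit of polynomials divisible by $r^n$. This proves generation.

The function $1-|z|$ peaks at $0$. At $r_0w_0\ne0$, use $\psi(r)(1+\bar w_0w)/2$, where $\psi:[0,1]\to[0,1]$ is continuous, vanishes at $0$, and equals $1$ only at $r_0$.

(b) Choose $f\in A_0$ with $f(0)=0$ and $\|\rho-f\|<2\varepsilon$. Then $fW\in A_0$.

(c) This is an elementary version, with a parameter, of the theorem in [DR]. Fejér means approximate $u(rw)$ by $2\operatorname{Im}a_r(w)$, where $a_r$ is a polynomial of bounded degree with coefficients continuous in $r$. For large $M$, the polynomials $Q_r=\sum_{j\le M}a_r^j/j!$ approximate $e^{a_r}$ uniformly and have no zeros in $\Delta$. If $n$ bounds their degrees, put
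$$W_1(rw)=w^n,\qquad W_2(rw)=w^n\,\overline{Q_r(w)}/Q_r(w).$$
Both belong to $\mathcal I$, and $W_1\overline{W_2}=Q_r/\overline{Q_r}$ approximates $e^{iu}$. ∎

Let $e_{ab}$ and $e_a$, for $a,b\in\{0,1\}$, be the standard bases of $\mathbb C^4$ and $\mathbb C^2$. Put
$$F=\bigcup_{a,b}\Delta e_{ab},\qquad P=\Delta e_0\cup\Delta e_1.$$
Define $q_X,q_Y:F\to P$ by
$$q_X(ze_{ab})=ze_a,\qquad q_Y(ze_{ab})=ze_b.$$
Together these maps separate the points of $F$.

Let $A_F$ consist of the $f\in C(F)$ such that $z\mapsto f(ze_{ab})$ is in $A_0$ when $a+b$ is even, and its conjugate is in $A_0$ when $a+b$ is odd. Write $z_{ab}$ for the coordinates on $F$. The algebra $A_F$ has eight *generators*: the four functions $|z_{ab}|$ and the functions $z_{00},z_{11},\bar z_{01},\bar z_{10}$. The peak functions in Lemma 5(a) show that every fibre of $q_X$ or $q_Y$ is a peak set for $A_F$.

Take $\Omega=F$, with distinguished circle $\mathbb Te_{00}$. Then $A_F\subseteq\mathcal H$, so $\mathcal Z_1=C(F)$ is good. It is not contained in $\mathcal H$. At every stage, $\mathcal Z_\alpha$ will be the C\*-algebra generated by $C(X_\alpha)$ and $C(Y_\alpha)$.

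### Disc tasks

A *disc test* is a tuple $(\varepsilon,J,\rho,W,\kappa,\lambda)$ such that:

* $\varepsilon>0$ and $J\subseteq\Delta^*$ is relatively open;
* $\rho:\Delta\to[0,1]$ is continuous and supported in $J$, with $\operatorname{dist}(\rho,A_0)<\varepsilon$;
* $W\in\mathcal I\cup\overline{\mathcal I}$;
* $\kappa$ is a complex measure and $\lambda$ a positive measure on $\mathbb T$, both of norm at most $1$.

A sequence of tests *converges to* $p$ if $\varepsilon_k\to0$, $p\notin\overline{J_k}$ for all $k$, and every neighbourhood of $p$ eventually contains $J_k$. A *disc task* is a countable set of disc tests such that $\mathfrak c$ many points of $\Delta^*$ are limits of sequences from it.

There are at most $\mathfrak c$ disc tasks. So by transfinite recursion we can assign to each task two of these limit points, one *for $X$* and one *for $Y$*, with all assigned points distinct. Let $R\subseteq\Delta^*$ be the set of assigned points.

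For each $p\in R$, fix a sequence from its task converging to $p$. Thin it so that the $\overline{J_k}$ are disjoint, $\varepsilon_k<2^{-k}$, and $(\kappa_k)$ and $(\lambda_k)$ converge weak\*. Fix also $m_k\in\mathfrak M$ such that every element of $\mathfrak M$ is a uniform limit of a subsequence of $(m_k)$.

Define $\varphi_{p,k}:\Delta\to\Delta$ and $B_{p,k}:F\to F$ by
$$\varphi_{p,k}=\rho_k\cdot(m_k\circ W_k),\qquad B_{p,k}(ze_{ab})=\varphi_{p,k}(z)\,e_{a'b'}.$$
If $m_k\circ W_k\in\mathcal I$, we take $(a',b')=(a,b)$. Otherwise we take $(a',b')=(a,1-b)$ when $p$ is for $X$, and $(a',b')=(1-a,b)$ when $p$ is for $Y$.

Each $B_{p,k}$ induces a continuous self-map of $P$ through $q_X$, and another through $q_Y$. When $p$ is for $X$,
$$q_XB_{p,k}(ze_{ab})=\varphi_{p,k}(z)\,e_a,\tag{5}$$
and symmetrically for $Y$. The parity of $a+b$ changes exactly when $m_k\circ W_k\notin\mathcal I$. Hence Lemma 5(b) gives
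$$\operatorname{dist}(f\circ B_{p,k},A_F)\le2^{1-k}\quad\text{for each generator }f.\tag{6}$$

### The finite stages

For $\sigma\in R^{<\omega}$ we define maps $g_\sigma^{(l)}:\Omega\to F$, and write $g_\sigma=g_\sigma^{(0)}$. Let $C(X_{n+1})$ be generated by the coordinates of the maps $q_Xg_\sigma$ with $|\sigma|\le n$. Define $Y_{n+1}$ using $q_Y$.

For $|\sigma|=n$ we maintain three conditions:

* at each point, $g_\sigma^{(l)}$ equals $0$ or $g_\sigma$;
* $q_Xg_\sigma^{(l)}$ and $q_Yg_\sigma^{(l)}$ are continuous on $X_{n+1}$ and $Y_{n+1}$, respectively;
* $\delta_{n+1}(f\circ g_\sigma^{(l)})\to0$ as $l\to\infty$, for each generator $f$.

Start with $g_\emptyset^{(l)}=\mathrm{id}_F$ for all $l$, so that $X_1=Y_1=P$. Given $\sigma$ of length $n$ and $p\in R$, use (6) and Lemma 3(b) to choose $l_k\ge k$ with
$$\delta_{n+1}(f\circ B_{p,k}\circ g_\sigma^{(l_k)})<2^{2-k}$$
for all generators $f$. Put
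$$g_{\sigma p}^{(l)}=\sum_{k\ge l}B_{p,k}\circ g_\sigma^{(l_k)}.\tag{7}$$
Since the $J_k$ are disjoint, at most one term is nonzero at each point. The first two conditions follow directly. Lemma 3(a) gives the third and shows that $\mathcal Z_{n+2}$ is good.

These extensions are resolutions. To see this, put $N_\emptyset=X_0$ and
$$N_{\sigma p}=\{x\in X_{n+1}:\pi_n(x)\in N_\sigma,\ q_Xg_\sigma(x)\in\{pe_0,pe_1\}\}.$$
Inductively, these sets are finite and are pairwise disjoint at each level.

Apply $q_X$ to the $k$th term of (7). The support of the resulting map lies where $q_Xg_\sigma\in\overline{J_k}e_0\cup\overline{J_k}e_1$. If $n\ge1$, its projection to $X_n$ also lies in the closure of the union of the supports of the terms of $q_Xg_\sigma$ with index at least $k$. By compactness, these maps form a null sequence at $N_{\sigma p}$. The same argument applies to $Y$.

Thus $h_t=q_Xg_\sigma$ for $t\in N_\sigma$. We use this notation also for the point of $X_0$, which we count as resolved. Lemmas 3(b) and 4 show that all $X_n$ and $Y_n$, $n\ge1$, have slow bumps.

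### The infinite stages

Let $x\in X_{\alpha+1}$ lie over a resolved point $t$. Call $x$ *terminal* if $h_t(x)=0$, or if $\alpha\ge\omega$ and $h_t(x)=1$. Call a point *frozen* if it or one of its projections is terminal. No point of any $N_\sigma$ is frozen, and we will never resolve a frozen point. So $[x]$ will be a singleton whenever $x$ is frozen.

For $\omega\le\alpha<\omega_1$, a *line test* on $X_\alpha$ is a triple $(\varepsilon,U,u)$, where $U\subseteq X_\alpha$ is a cozero set and $u:X_\alpha\to[0,1]$ is continuous, supported in $U$, and satisfies $\delta_\alpha(u)<\varepsilon$. Define convergence as for disc tests, with $U$ in place of $J$. A *line task* is a countable set of line tests on $X_\alpha$ such that $\mathfrak c$ many non-frozen points are limits of sequences from it.

By Lemma 2 there are at most $\mathfrak c$ line tasks on $X_\alpha$. Assign distinct non-frozen limit points to them. For each assigned point, choose a sequence from its task converging to it, with disjoint $\overline{U_k}$ and $\varepsilon_k<2^{-k}$. Resolve that point using $(u_k)$. This defines a slow resolution $X_{\alpha+1}$. Do the same for $Y$.

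The algebra $\mathcal Z_{\omega_1}$ is good, and its spectrum is a closed subspace of $X\times Y$. By (3), **$X\times Y$ fails the CSWP**.

Let $K$ be the disjoint sum of $X$ and $Y$. It has weight at most $\mathfrak c$, and $K\times K$ fails the CSWP. It remains to show that $K$ has the CSWP.

## 8. The space $K$ has the CSWP

Suppose it does not. From a proper uniform algebra we will extract a task whose treatment in Section 7 gives a contradiction.

### Preliminary reductions

**Lemma 6.** *There are a perfect set $\Gamma\subseteq K$ and a uniform algebra $A$ on $\Gamma$, with Shilov boundary $\Gamma$, whose proper peak sets are all nowhere dense.*

*Proof.* We begin with de Branges' extreme point argument. Let $\mu$ be an extreme point of the unit ball of the annihilator of a proper uniform algebra on $K$. Let $B$ be the closure of the restriction of this algebra to $L=\operatorname{supp}\mu$. Since $\mu\neq0$ annihilates constants, $|L|>1$.

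If $g\in B$ peaks on $E$, then $\mu|E=\lim g^n\mu$ annihilates $B$. Extremality gives $|\mu|(E)\in\{0,1\}$. So proper peak sets of $B$ are nowhere dense in $L$.

Let $\Gamma$ be the Shilov boundary of $B$, and put $A=B|\Gamma$. Restriction is isometric, so $|\Gamma|>1$. A proper peak set of $A$ has the form $E\cap\Gamma$, where some $g\in B$ peaks on $E\ne L$: take the average of $1$ and a peak function for the given set.

If $E\cap\Gamma$ had interior in $\Gamma$, (F2) would give $f\in B$ of norm $1$ with $|f|\le1/2$ on $\Gamma\setminus E$. Then $\|(1-g)f^n\|_L\le2^{1-n}$ for all $n$. So $|f|\le1/2$ on the dense set $L\setminus E$, a contradiction.

Finally, an isolated point of $\Gamma$ would be a proper open peak set, by (F2). ∎

Fix $\Gamma$ and $A$. Let $\mathcal N$ be the closed unit ball of $A^\perp$. Note that $f\nu\in\mathcal N$ whenever $\nu\in\mathcal N$, $f\in A$ and $\|f\|\le1$.

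**Lemma 7.** (a) *If $E\subsetneq\Gamma$ is closed with nonempty interior, then $|\nu(E)|>1/3$ for some $\nu\in\mathcal N$.*

(b) *Every nonconstant real function in $C(\Gamma)$ has a real multiple $u$ with $\operatorname{dist}(e^{iu},A)\ge1/5$.*

*Proof.* (a) Otherwise $\chi_E$ is at distance at most $1/3$ from the closed unital subalgebra $A^{\perp\perp}$ of the commutative C\*-algebra $C(\Gamma)^{**}$. Take $f\in A^{\perp\perp}$ with $\|f-\chi_E\|<1/2$. By Runge's theorem, polynomials in $f$ converge to $\chi_E$. So $\chi_E\in A^{\perp\perp}$, and therefore $\nu|E\in A^\perp$ for all $\nu\in A^\perp$. By (F5), $E$ lies in a proper peak set, contrary to Lemma 6.

(b) A nonconstant real function is not in $A$. Otherwise all continuous functions of it would be in $A$, giving a proper peak set with interior. So we can scale it to obtain $\operatorname{dist}(u,A)=1/3$. Choose $f\in A$ with $\|u-f\|<0.4$.

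Suppose $g\in A$ and $\|g-e^{iu}\|<1/5$. Then $g=e^{iu+v}$ with $\|v\|<1/4$, and
$$ge^{-if}=e^{v+i(u-f)}.$$
The exponent has norm less than $0.65<\log2$. So the logarithm series for $ge^{-if}$ converges in $A$ and gives $v+i(u-f)\in A$. Hence $\operatorname{dist}(u,A)<1/4$, a contradiction. ∎

By symmetry, assume $\Gamma$ meets $X$. Write $\langle t\rangle=\Gamma\cap[t]$. When we integrate over $\Gamma$, subsets of $X_\alpha$ and functions on $X_\alpha$ are pulled back to $\Gamma\cap X$, and functions are extended by zero on $\Gamma\cap Y$.

A *witness* for a line test $(\varepsilon,U,u)$ is a measure $\nu\in\mathcal N$ with
$$|\nu|(\Gamma\setminus U)\le\varepsilon,\qquad\int u(1-u)\,d|\nu|\le\varepsilon,\qquad\Big|\int u\,d\nu\Big|\ge\frac1{100}.$$

**Lemma 8.** *Every line task on any $X_\alpha$ contains a test without a witness.*

*Proof.* Suppose not. Let $p$ be the point assigned to the task, and let $\nu_k$ be witnesses for the chosen sequence of tests. Let $(\nu,\eta)$ be a weak\* cluster point of $(\nu_k,|\nu_k|)$. Then $\nu\in A^\perp$, $|\nu|\le\eta$, and $\eta$ is carried by $\langle p\rangle$. Since $h_p=u_k$ on $U_k$,
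$$\int h_p(1-h_p)\,d\eta=0,\qquad\Big|\int h_p\,d\nu\Big|\ge\frac1{100}.$$
So $\nu$ is nonzero and carried by the terminal fibres over $p$. These contain at most two points in all. This is impossible, because $A$ contains the constants and separates points. ∎

Let $\alpha\le\omega_1$ be least such that, for some nonempty open $V\subseteq\Gamma\cap X$, all the sets $V\cap\langle t\rangle$ with $t\in X_\alpha$ have empty interior in $\Gamma$. It exists because $\Gamma$ is perfect, and $\alpha\ge1$. Fix such a $V$. Every nonempty open $V'\subseteq V$ has two properties.

**(I)** For each $\beta<\alpha$, the set $V'$ meets the interior of $\langle t\rangle$ for some $t\in X_\beta$.

**(II)** $V'$ contains a nonempty set $\Gamma\cap\pi_\alpha^{-1}(U)$ with $U\subseteq X_\alpha$ open.

Property (I) is the minimality of $\alpha$. For (II), take $f\in C(X)$ that vanishes on $(\Gamma\cap X)\setminus V'$ but not on all of $V'$. By Lemma 2 and Baire's theorem, $f$ is a nonzero constant on some fibre of level $\alpha$ that meets $V'$. So $U=X_\alpha\setminus\pi_\alpha((\Gamma\cap X)\setminus V')$ works.

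There are three cases, according as $\alpha$ is a limit, an infinite successor, or finite.

### Case 1: $\alpha$ is a limit ordinal

Call $t$ *thick* if $\langle t\rangle$ has nonempty interior. Thick points are not frozen. By (II) and (I), every nonempty open subset of $V$ contains $\langle t\rangle$ for some thick $t\in X_\beta$, for all sufficiently large $\beta<\alpha$.

We recursively choose levels $\beta_0<\beta_1<\cdots<\alpha$ and thick points $t_s\in X_{\beta_{|s|}}$, $s\in2^{<\omega}$, starting with $\langle t_\emptyset\rangle\subsetneq V$.

Given $t_s$ with $|s|=n$, use (F2) to choose $f_s\in A$ of norm $1$ that takes the value $1$ in the interior of $\langle t_s\rangle$ and satisfies $|f_s|<2^{-n}$ off $\langle t_s\rangle$. For sufficiently large $\beta_{n+1}$, we can choose thick points $t_{s0},t_{s1},t'_s$ of that level over each $t_s$, with
$$t_{s0}\ne t_{s1},\qquad |f_s-1|<1/6\ \text{ on }\langle t'_s\rangle.$$
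Apply Lemma 7(a) to $\langle t'_s\rangle$ and multiply the measure by $f_s$. This gives $\nu_s\in\mathcal N$ with
$$|\nu_s(\langle t'_s\rangle)|\ge1/6,\qquad|\nu_s|(\Gamma\setminus\langle t_s\rangle)\le2^{-n}.$$

Fix a decreasing neighbourhood base at each $t_s$. For $|s|=n\ge1$, choose a cozero neighbourhood $U_s$ of $t_s$ whose closure omits the sibling of $t_s$. Choose it so that, for every initial segment $r$ of $s$, it projects into the $n$th basic neighbourhood of $t_r$.

Choose a bump $u_s$ at $t'_s$, supported over $U_s$, with $\delta_{\beta_{n+1}}(u_s)<2^{-n}$ and
$$|\nu_s|(\operatorname{supp}u_s\setminus\langle t'_s\rangle)\le\min(2^{-n},1/12).$$
Pull the triples $(2^{-n},U_s,u_s)$ back to $X_\gamma$, where $\gamma=\sup\beta_n$, so that $\omega\le\gamma<\omega_1$. They are line tests, with witnesses $\nu_s$.

Each $\xi\in2^\omega$ determines a non-frozen point of $X_\gamma$, and these points are distinct. The tests indexed by the siblings of the $\xi|n$ converge to that point. So our tests form a line task, contrary to Lemma 8.

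### Preparation for the successor cases

Let $\alpha=\beta+1$. By (I), shrink $V$ so that $V\subseteq\langle t\rangle$ for some $t\in X_\beta$. The point $t$ is resolved, since otherwise $[t]$ would be a fibre of level $\alpha$. Put $h=h_t$.

Remove the terminal fibres over $t$ and shrink $V$ again. We may then assume that $h(V)\subseteq(0,1)$ if $\beta$ is infinite, and that $h(V)\subseteq\Delta^*e_a$ for one fixed $a$ if $\beta$ is finite. In the latter case, identify $\Delta e_a$ with $\Delta$.

Put $V_J=\langle t\rangle\cap h^{-1}(J)$. By (II), there is an open subset $O$ of $(0,1)$, respectively $\Delta^*$, such that $V_O$ is a nonempty open subset of $V$. For continuous $\varphi$ with compact support in $O$, let $\varphi^\sharp$ equal $\varphi\circ h$ on $V_O$ and $0$ elsewhere. Then $\varphi^\sharp\in C(\Gamma)$.

The set $S=h(V_O)$ is nonempty and closed in $O$. It has no isolated points, by the choice of $V$. So $|S|=\mathfrak c$.

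Consider the countably many pairs $(J,\varepsilon)$, where $J$ belongs to a fixed countable base of $O$ and meets $S$, and $\varepsilon=1/n$ with $n>100$. Every $p\in S$ is the limit of a sequence of such sets $J$ whose closures omit $p$.

For each pair, (F2) and (II) give $f\in A$ and an open set $J'\subseteq J$ meeting $S$ such that
$$\|f\|=1,\qquad|f|<\varepsilon/2\ \text{ off }V_J,\qquad|f-1|<1/100\ \text{ on }V_{J'}.\tag{8}$$
We now construct one test for each pair.

### Case 2: $\beta$ is infinite

By Lemma 7(b), there is a real continuous $u$ with compact support in $J'$ such that $\operatorname{dist}(e^{iu^\sharp},A)\ge1/5$. Use Hahn–Banach and multiply the resulting measure by $f$ from (8). This gives $\nu\in\mathcal N$ with
$$|\nu|(\Gamma\setminus V_J)\le\varepsilon/2,\qquad\Big|\int(e^{iu}-1)^\sharp\,d\nu\Big|\ge0.18.$$
So the measure $h_*(\nu|V_{J'})$ has norm at least $0.09$. A complex measure takes on some Borel set a value of modulus at least a quarter of its norm. By regularity, $|\nu(V_E)|>0.02$ for some compact $E\subseteq J'$.

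Choose a continuous $\varphi:[0,1]\to[0,1]$, supported in $J'$ and equal to $1$ on $E$, with $|\nu|(V_{\operatorname{supp}\varphi\setminus E})<\varepsilon/2$. Let $(U_n)$ be a fixed decreasing base of cozero neighbourhoods of $t$. For $\varepsilon=1/n$, property (∗) gives a bump $v$ at $t$ such that
$$\big(\varepsilon,\ \pi_\beta^{-1}(U_n)\cap h^{-1}(J),\ v\cdot(\varphi\circ h)\big)$$
is a line test on $X_\alpha$. Its function equals $\varphi\circ h$ on $V_J$, so $\nu$ is a witness.

For each $p\in S$, the point over $t$ with $h$-value $p$ is non-frozen and is a limit of these tests. So the tests form a line task, contrary to Lemma 8.

### Case 3: $\beta$ is finite

**Step 1: a disc task.** Choose an integer $L\ge100/\varepsilon$, and put
$$\psi_j(r)=\min(1,\max(0,Lr-j)),\qquad0\le j<L.$$
For $r\in[0,1]$, the average of the $\psi_j(r)$ is $r$.

By Lemmas 4(a) and 5(a), there are bumps $\rho$ at a point of $S\cap J'$ that are supported in $J'$ and arbitrarily close to $A_0$. By (4) and polynomial approximation, we can choose one such that every $\rho_j=\psi_j\circ\rho$ satisfies $\operatorname{dist}(\rho_j,A_0)<\varepsilon$.

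By Lemma 7(b), choose a real continuous $u$, supported where $\rho=1$, with $\operatorname{dist}((e^{iu}-1)^\sharp,A)\ge1/5$. By Lemma 5(c), $e^{iu}-1$ is a uniform limit of functions
$$(\rho W_1)(\rho\overline{W_2})-\rho\cdot\rho,\qquad W_1,W_2\in\mathcal I.$$
Since $2(2/25+1/625)<1/5$ and $1\in\mathcal I$, inequality (4) gives $W\in\mathcal I\cup\overline{\mathcal I}$ with $\operatorname{dist}((\rho W)^\sharp,A)\ge1/25$. Hahn–Banach and (8) now give $\nu\in\mathcal N$ with
$$|\nu|(\Gamma\setminus V_J)\le\varepsilon,\qquad\Big|\int(\rho W)^\sharp\,d\nu\Big|\ge0.03.\tag{9}$$

The sets $\{0<\rho_j^\sharp<1\}$ are disjoint. So at most $L/100$ of them have $|\nu|$-measure at least $\varepsilon$. By averaging, some $j$ satisfies
$$|\nu|\{0<\rho_j^\sharp<1\}<\varepsilon,\qquad\Big|\int(\rho_jW)^\sharp\,d\nu\Big|\ge0.02.\tag{10}$$
Restrict $\nu$ and $|\nu|$ to $\{\rho_j^\sharp=1\}$, and let $\kappa$ and $\lambda$ be their images under $W\circ h$. Then $(\varepsilon,J,\rho_j,W,\kappa,\lambda)$ is a disc test, and $|\int w\,d\kappa(w)|\ge0.01$.

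Every point of $S$ is a limit of these tests, so they form a disc task.

**Step 2: measures on one fibre.** Let $p$ be the point assigned to this task for $X$. Consider its chosen sequence of tests, and let $\nu_k$ be the associated measures from Step 1. From now on, $\kappa$ and $\lambda$ denote the limits of $\kappa_k$ and $\lambda_k$. Thus
$$\int w\,d\kappa(w)\ne0.\tag{11}$$

Since $p\in\overline S$, there is a point $t'\in X_\alpha$ over $t$ with $h(t')=p$. If $t\in N_\sigma$, then $t'\in N_{\sigma p}$. Put $h'=h_{t'}$. All tails of $h$ agree with $h$ on $\langle t\rangle$. So (5) and (7) give
$$h'=\varphi_{p,k}\circ h\quad\text{on }V_{J_k}.$$
By (9) and (10), $h'_*\nu_k$ is the sum of $(m_k)_*\kappa_k$, a measure carried by $\{0\}$, and a measure of norm at most $2\varepsilon_k$. The same holds for $h'_*|\nu_k|$, with $\lambda_k$ in place of $\kappa_k$.

Given $m\in\mathfrak M$, take a weak\* cluster point of $(\nu_k,|\nu_k|)$ along a subsequence with $m_k\to m$. We obtain $\mu_m\in A^\perp$ and $\eta_m\ge|\mu_m|$, both carried by $\langle t'\rangle$, such that
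$$h'_*\mu_m=m_*\kappa\quad\text{and}\quad h'_*\eta_m=m_*\lambda\qquad\text{on }P\setminus\{0\}.\tag{12}$$

For $w\in\mathbb T\cup\{0\}$, let $\Gamma_w=\langle t'\rangle\cap\{h'=w\}$. The set $\Gamma_0$ is empty or lies in a terminal fibre, so it has at most one point. Each $\Gamma_w$ with $w\in\mathbb T$ is nonempty, by (11) and by (12) applied to rotations. Choose $x_w\in\Gamma_w$.

For $f\in C(\Gamma)$, define $\tilde f(w)=f(x_w)$ on $\mathbb T$. By Tietze's theorem and Lemma 2, $f$ is constant on $\Gamma_w$ for all $w$ outside a countable set $E_f\subseteq\mathbb T$. By compactness, $\tilde f$ is continuous at every point outside $E_f$. In particular, it is a bounded Borel function.

**Step 3: the contradiction.** We claim that $\tilde f$ is constant Lebesgue almost everywhere for every $f\in A$. Subtract a constant so that $f$ vanishes on $\Gamma_0$. By (12),
$$\int\tilde f\circ m\,d\kappa=\int f\,d\mu_m=0\qquad\text{whenever }m_*\lambda(E_f)=0.$$
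Fix $m\in\mathfrak M$. Since $\lambda$ has only countably many atoms, the map $w\mapsto m(e^{i\theta}w)$ satisfies this condition for all but countably many $\theta$. Multiply the resulting identity by $e^{-i\theta}$ and integrate in $\theta$. Fubini's theorem gives
$$\Big(\int w\,d\kappa(w)\Big)\int_0^{2\pi}\tilde f(m(e^{i\theta}))\,e^{-i\theta}\,d\theta=0.$$

By (11), the Fourier coefficient of $\tilde f\circ m$ at $1$ vanishes for every $m\in\mathfrak M$. Because $\mathfrak M$ contains conjugation, so does the coefficient at $-1$. Hence the Poisson integral of $\tilde f\circ m$ has zero gradient at the origin. By Möbius invariance, the Poisson integral of $\tilde f$ has zero gradient everywhere. This proves the claim.

The functions $f\in C(\Gamma)$ for which $\tilde f$ is almost everywhere constant form a closed self-adjoint algebra. It contains $A$, so it equals $C(\Gamma)$ by the Stone–Weierstrass theorem. But if $f$ is the $e_a$-coordinate of $h'$, then $\tilde f(w)=w$. This is a contradiction.

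All three cases are impossible. Hence $K$ has the CSWP, and Theorem A is proved. ∎
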